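\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\via}[1]{\overset{#1}{\rightarrow}}

\title{Difference-Isomorphic Families in All Uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $r$-graphs on $[n]$ is difference-isomorphic if $G\setminus H$ and $H\setminus G$ are isomorphic for all members $G,H$. Gishboliner, Jin and Sudakov found the largest size of such a family when $r$ is fixed and $n$ is sufficiently large, and asked how large $n$ must be in terms of $r$. We show that their formula holds for all $2\le r\le n-2$ once $n\ge200$, and for every $n$ when $5\le r\le n-5$. It fails for graphs on four to seven vertices. We also determine, up to a factor $1+o(1)$ and uniformly in $r$, the largest size of a family whose isomorphisms cannot all be given by one involution. For graphs this is half of the extremal size, which answers another of their questions.
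\end{abstract}

\section{Introduction}

How large can a family of sets be if any two of its members must be related in a prescribed way? The model answer is the Erd\H{o}s--Ko--Rado theorem \cite{EKR} on intersecting families of $k$-subsets of $[n]$. It holds in the whole range $n\ge2k$, and it is complemented by the Hilton--Milner theorem \cite{HM}, which finds the largest intersecting family that does not have the extremal structure.

When the ground set is the edge set of a complete graph or hypergraph, the relation can refer to the shape of the sets as well as to their size. One example is the theorem of Ellis, Filmus and Friedgut \cite{EFF} on triangle-intersecting families. Another is the theory of graph codes, in which symmetric differences are restricted; see \cite{AGKMS} and the survey \cite{Alon}. In their work on graph codes, Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi \cite{AGKMS} asked for the largest graph family with the following property. We identify an $r$-graph on $[n]$ with its edge set.

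\begin{definition}
A family $\G$ of $r$-graphs on $[n]$ is \emph{difference-isomorphic} if for all $G,H\in\G$ there is $\varphi\in S_n$ with $\varphi(G\setminus H)=H\setminus G$. It is an \emph{involution clique} if a single permutation $\psi$ with $\psi^2=\mathrm{id}$ works for all $G,H\in\G$.
\end{definition}

Let $F_r(n)$ be the maximum size of a difference-isomorphic family of $r$-graphs on $[n]$, and put
\[
f_r(n)=\begin{cases}
\frac12\binom nr & \text{if $r$ is odd and $n$ is even},\\[2pt]
\frac12\left(\binom nr-\binom{\floor{n/2}}{\floor{r/2}}\right)&\text{otherwise}.
\end{cases}
\]
Gishboliner, Jin and Sudakov \cite{GJS} showed that the largest involution cliques have size $2^{f_r(n)}$. Their main theorem says that $F_r(n)=2^{f_r(n)}$ for $r\ge2$ and $n\ge n_0(r)$, with an unspecified threshold $n_0(r)$. They observed that the formula fails for $n=r+1$, and that the problem is invariant under $r\mapsto n-r$. They asked how large $n_0(r)$ has to be and, more generally, for which $n$ and $r$ the formula holds. To our knowledge, theirs is the best previous result. We settle all but finitely many pairs $(n,r)$.

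\begin{theorem}\label{thm:main}
Let $s=\min\{r,n-r\}$, and suppose that one of the following holds:
\[
s\ge5;\qquad s=4\text{ and }n\ge13;\qquad s=3\text{ and }n\ge30;\qquad s=2\text{ and }n\ge200.
\]
Then $F_r(n)=2^{f_r(n)}$, and every difference-isomorphic family of this size is an involution clique.
\end{theorem}

Thus one can take $n_0(r)=r+5$ for every $r\ge5$, and the optimal threshold is exactly $r+2$ for every $r\ge198$. One might hope that the formula holds whenever $2\le r\le n-2$, but this is false.

\begin{proposition}\label{prop:small}
We have $F_2(n)>2^{f_2(n)}$ for $4\le n\le7$.
\end{proposition}

Our second theorem is of Hilton--Milner type. Let $F^*_r(n)$ be the maximum size of a difference-isomorphic family which is not an involution clique. It was proved in \cite{GJS} that $F_r^*(n)/2^{f_r(n)}$ is $e^{-\Theta(n^{r-2})}$ for fixed $r\ge3$, and is at most $1-n^{-O(\sqrt n)}$ for $r=2$. Whether the ratio can tend to $1$ for $r=2$ was left open. We find its asymptotic value for every $r$.

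\begin{theorem}\label{thm:stab}
As $n\to\infty$, uniformly over $2\le r\le n-2$,
\[
F_r^*(n)=(\gamma+o(1))\cdot2^{f_r(n)-\binom{n-4}{r-2}},
\]
where $\gamma=1/2$ if $r$ is odd and $n$ is even, and $\gamma=1$ otherwise. In particular, $F_2^*(n)=(\frac12+o(1))2^{f_2(n)}$.
\end{theorem}

From \cite{GJS} we take the language of choosable pairs, the extremal construction, and the plan of first finding a large involution clique and then showing that it cannot be extended. We carry out both steps by different arguments. The lower bound in Theorem~\ref{thm:stab} refines the construction in the appendix of \cite{GJS}.

\paragraph{Paper organization:}
Section~\ref{sec:basics} sets up notation and proves Proposition~\ref{prop:small}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the upper bound of Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. Section~\ref{sec:end} lists the cases that remain open. The lower bound of Theorem~\ref{thm:stab} is in the appendix.

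\section{Definitions, the Construction, and Small Exceptions}\label{sec:basics}

Replacing every edge by its complement in $[n]$ commutes with the action of $S_n$, and both theorems are symmetric under $r\mapsto n-r$. So we assume throughout that $2\le r\le n/2$. All asymptotic notation is for $n\to\infty$ and is uniform in $r$. Write
\[
E=\binom{[n]}r,\qquad f=f_r(n),\qquad h=|E|-2f,\qquad b=\binom{n-2}{r-1},\qquad g=\binom{n-4}{r-2}.
\]
Elements of $E$ are called edges. The identity $g/b=\frac{(r-1)(n-r-1)}{(n-2)(n-3)}$ and Vandermonde's identity give, respectively,
\begin{equation}\label{eq:basic}
4g\le\Big(1+\frac1{n-3}\Big)b,\qquad\qquad h\binom{\ceil{n/2}-2}{\ceil{r/2}-1}\le b.
\end{equation}
In particular, $h=o(b)$ if $r\ge3$.

For a set $P$ of two vertices, let $S(P)$ be the set of edges containing exactly one vertex of $P$. Then $|S(P)|=2b$. Also, $|S(P)\cap S(P')|$ equals $b$ if $|P\cap P'|=1$, and $4g$ if $P\cap P'=\emptyset$. If $\pi\in S_n$ and $\pi(x)\ne x$, we call $P=\{x,\pi(x)\}$ a \emph{step} of $\pi$. In that case $\pi$ fixes no edge of $S(P)$. A permutation which is neither the identity nor a transposition has at least two steps.

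As in \cite{GJS}, write $G\via\varphi H$ if $\varphi(G\setminus H)=H\setminus G$, and let $N_\varphi(G)=\{H:G\via\varphi H\}$. Note that $H\in N_\varphi(G)$ exactly when $G\in N_{\varphi^{-1}}(H)$.

\begin{definition}[Choosable pairs and cubes]
The set of \emph{choosable pairs} for $(G,\varphi)$ is
\[
M_\varphi(G)=\big\{\{e,\varphi(e)\}:e\in G,\ \varphi(e)\notin G\big\},
\]
and $m_\varphi(G)$ is its size. Given a matching $M$ on the set $E$, a \emph{cube with matching $M$} consists of the $2^{|M|}$ subsets of $E$ that contain exactly one edge from each pair of $M$ and are prescribed on all other edges.
\end{definition}

Choosable pairs are disjoint. We have $G\via\varphi H$ if and only if $H=(G\setminus A)\cup\varphi(A)$ for some $A\subseteq G$ with $\varphi(A)\cap G=\emptyset$. Hence $N_\varphi(G)$ is a cube with matching $M_\varphi(G)$.

The union of two matchings splits into paths and \emph{alternating cycles}, where a common pair counts as an alternating cycle of length two.

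\begin{lemma}\label{lem:cubes}
If two cubes with matchings $M,M'$ intersect, then their intersection has size $2^c$, where $c$ is the number of alternating cycles of $M$ and $M'$.
\end{lemma}
\begin{proof}
Fix $H$ in both cubes. Another $r$-graph $H'$ lies in both if and only if $H\triangle H'$ is a union of pairs of $M$ and also a union of pairs of $M'$. This says that $H\triangle H'$ is a union of alternating cycles.
\end{proof}

\subsection{Involutions and the extremal construction}

We count the identity as an involution. Let $\psi$ be an involution, and call its $2$-cycles on $E$ the \emph{$\psi$-pairs}. Then $M_\psi(G)$ consists of the $\psi$-pairs meeting $G$ in one edge. So $G\via\psi H$ if and only if $G$ and $H$ have equally many edges in each orbit of $\psi$ on $E$. This is an equivalence relation, whose classes we call \emph{$\psi$-classes}. Involution cliques are the subsets of such classes.

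Pair up the fixed vertices of $\psi$ to obtain an involution $\psi_0$ with at most one fixed vertex. Call the orbits of $\psi_0$ on $[n]$ \emph{blocks}, and let $E_0$ be the set of edges that are unions of blocks. Then $|E_0|=h$, and $\psi$ fixes every edge of $E_0$. So there are at most $f$ $\psi$-pairs, with equality if and only if $E_0$ is the set of all edges fixed by $\psi$. Equality holds when $\psi=\psi_0$. Thus the largest involution cliques have size $2^f$, which is the lower bound of \cite{GJS}.

\begin{lemma}\label{lem:two}
For distinct involutions $\psi,\psi'$, a $\psi$-class and a $\psi'$-class share at most $2^{(|E|-b)/2}$ members.
\end{lemma}
\begin{proof}
Let $P$ be a step of $\psi\psi'$. Each of the $2b$ edges $e\in S(P)$ has $\psi(e)\ne\psi'(e)$, so it lies on no alternating cycle of length two. The number of alternating cycles is therefore at most $(|E|-2b)/2+2b/4$. Now apply Lemma~\ref{lem:cubes}.
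\end{proof}

\subsection{Small exceptions}

Star forests with prescribed centres were used in \cite{AGKMS}. For small $n$ it pays to let the centres vary.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Consider all graphs on $[n]$ formed by $\floor{n/3}$ vertex-disjoint paths with two edges each. If $G,H$ are two of them, then the isomorphism type of $G\cap H$ tells us how many paths of $G$ lose zero, one or two edges in $G\setminus H$. The same numbers apply to $H\setminus G$, so the family is difference-isomorphic. For $n=4,5,6,7$ it has $12,30,90,630$ members, while $2^{f_2(n)}$ equals $4,16,64,512$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof overview}

Let $\G$ be a difference-isomorphic family which is not an involution clique, and let $\K$ be a largest involution clique in $\G$. In Section~\ref{sub:poly} we show that $\K$ lies in the zero set of a nonzero polynomial of degree at most two on a cube, which gives $|\K|\le\frac34\cdot2^f$. It remains to show that $\G$ cannot be much larger than $\K$.

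For this we regard $\via\varphi$ as a directed graph and bound its density by a weighted degree count, in the manner of the Schur test for matrix norms \cite{Schur}. The estimates are in Section~\ref{sub:degrees}. For $r\ge3$ they show that most pairs in a large family are related by an involution, and a count of paths of length two then shows that one involution clique covers most of the family. For $r=2$ there are too many permutations to treat one at a time, so we use a single weight function which combines all of them.

\subsection{Large involution cliques cannot be extended}\label{sub:poly}

We use Erd\H{o}s's form of the Littlewood--Offord inequality \cite{Erdos}: a real affine function of independent uniform bits which depends on exactly $k\ge1$ of them vanishes with probability at most $2^{-k}\binom k{\floor{k/2}}$. This quantity is at most $1/2$, and is $O(k^{-1/2})$.

\begin{lemma}\label{lem:poly}
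Suppose that $n-r\ge5$, and that $\G$ is difference-isomorphic but not an involution clique. Then every involution clique $\K\subseteq\G$ satisfies $|\K|\le\frac34\cdot2^f$ and $|\K|\le(\frac12+O(n^{-1/2}))2^f$.
\end{lemma}
\begin{proof}
Let $\Q$ be a $\psi$-class containing $\K$, and fix $G_0\in\G\setminus\Q$. We may assume that $|\Q|=2^f$, since otherwise $|\Q|\le2^{f-1}$. Then the edges fixed by $\psi$ are those of $E_0$, and a member $G$ of $\Q$ is described by one bit for each $\psi$-pair. The number
\[
z(e)=|G_0\cap\{e,\psi(e)\}|-|G\cap\{e,\psi(e)\}|\in\{-1,0,1\}
\]
does not depend on $G\in\Q$. It is nonzero for some $e$, because $G_0\notin\Q$.

Call two edges \emph{adjacent} if they share exactly $r-1$ vertices, and let $q(A)$ be the number of unordered adjacent pairs in $A\subseteq E$. The function
\[
p(G)=q(G_0\setminus G)-q(G\setminus G_0)
\]
is a multilinear polynomial of degree at most two in the bits of $G\in\Q$. It vanishes on $\K$, as $q$ is invariant under isomorphism. We bound the probability that $p$ vanishes at a uniformly random member of $\Q$.

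\medskip\noindent\textbf{Case 1: $z(e_1)\ne0$ for some $e_1\notin E_0$.}
Choose $v\in e_1$ with $\psi(v)\notin e_1$, choose $x_1\in e_1\setminus\{v\}$, and put $Y=e_1\setminus\{x_1\}$. The set $[n]\setminus(Y\cup\{\psi(v)\})$ has $n-r$ vertices, including $x_1$. So it contains vertices $x_1,\dots,x_m$ from distinct orbits of $\psi$, where $m=\ceil{(n-r)/2}\ge3$. Put $e_i=Y\cup\{x_i\}$. None of these edges is fixed by $\psi$, since each contains $v$ but not $\psi(v)$. For $i\ne j$ the edges $e_i,e_j$ are adjacent, whereas
\[
|e_i\cap\psi(e_j)|=|(Y\cup\{x_i,x_j\})\cap\psi(Y)|\le|\psi(Y)\setminus\{\psi(v)\}|=r-2.
\]
In particular, the $e_i$ lie in distinct $\psi$-pairs.

Let $t_i$ be the indicator of $e_i\notin G$, and let $a_i,a_i'$ be the indicators of $e_i\in G_0$ and $\psi(e_i)\in G_0$. Only the adjacent pairs $\{e_i,e_j\}$ and $\{\psi(e_i),\psi(e_j)\}$ contribute to the coefficient of $t_it_j$ in $p$. This coefficient is
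\[
a_ia_j+a_i'a_j'-(1-a_i)(1-a_j)-(1-a_i')(1-a_j')=z(e_i)+z(e_j).
\]
Choose $i$ so that $z(e_i)$ is a most frequent nonzero value among $z(e_1),\dots,z(e_m)$. At most $m/2$ indices $j$ have $z(e_j)=-z(e_i)$. Hence $p=t_ip_1+p_2$, where $p_1,p_2$ do not involve $t_i$, and $p_1$ is affine and depends on at least $\ceil{m/2}-1\ge1$ bits. When $p_1\ne0$, at most one value of $t_i$ gives $p=0$. So $\Pr[p=0]\le\frac12+\frac12\Pr[p_1=0]$, and both bounds follow from the Littlewood--Offord inequality.

\medskip\noindent\textbf{Case 2: $z$ vanishes outside $E_0$.}
Let $X^\pm=\{e:z(e)=\pm1\}$. Then $G_0\setminus G=X^+\cup A$ and $G\setminus G_0=\psi(X^-\cup A)$, where $A$ is a uniformly random subset of $G_0\setminus E_0$. Therefore
\[
p(G)=q(X^+)-q(X^-)+\sum_{e\in A}\bar z(e),\qquad\text{where}\quad\bar z(e)=\sum_{e'\text{ adjacent to }e}z(e').
\]
Write an edge on which $z$ is nonzero as a disjoint union $Y\cup B_1$, with $B_1$ a block of size two. As $n-r\ge5$, there are two blocks $B_2,B_3$ of size two outside this edge. The three numbers $z(Y\cup B_i)$ are not all zero, so some two of them, with indices $i\ne j$, have nonzero sum. Let $e$ consist of $Y$, one vertex of $B_i$ and one vertex of $B_j$. The only edges of $E_0$ adjacent to $e$ are $Y\cup B_i$ and $Y\cup B_j$, and the same holds for $\psi(e)$. So $\bar z(e)=\bar z(\psi(e))\ne0$. One of $e,\psi(e)$ lies in $G_0\setminus E_0$. Thus $p$ is affine and nonconstant, and $\Pr[p=0]\le1/2$.
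\end{proof}

\subsection{Degree sums over $N_\chi(G)$}\label{sub:degrees}

Fix an $r$-graph $G$ and permutations $\chi,\varphi$, and let $H$ be a uniformly random member of $N_\chi(G)$. For $e\in E$, let $\xi_e=1$ if $H$ contains exactly one of the distinct edges $e,\varphi(e)$, and let $\xi_e=0$ otherwise. Every cycle of $\varphi$ on $E$ enters $H$ as often as it leaves it, so
\begin{equation}\label{eq:xi}
2m_\varphi(H)=2m_{\varphi^{-1}}(H)=\sum_{e\in E}\xi_e .
\end{equation}
Form an auxiliary multigraph with one node for each pair of $M_\chi(G)$, and one further node $*$ representing all edges not covered by these pairs. Each $e\in E$ gives a \emph{link} joining the node of $e$ to the node of $\varphi(e)$. If this link is a loop, then $\xi_e$ is constant. Call a set $D\subseteq E$ \emph{sparse} if its links form a loopless multigraph in which no two distinct cycles share a link. Two parallel links count as a cycle.

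\begin{lemma}\label{lem:sparse}
If $D$ is sparse and $\tau\ge1$, then $\Ex\prod_{e\in D}\tau^{\xi_e}\le\big(\frac{\tau^2+1}2\big)^{|D|/2}$.
\end{lemma}
\begin{proof}
Encode $H$ by independent uniform signs on the pairs of $M_\chi(G)$, and give $*$ the sign $+1$. Up to a fixed sign, $(-1)^{\xi_e}$ is the product of the signs at the ends of the link of $e$. These products are unchanged when all signs are reversed, so we may take the sign of $*$ to be independent and uniform as well.

Write $\tau^{\xi_e}=A-B(-1)^{\xi_e}$ with $A=(\tau+1)/2$ and $B=(\tau-1)/2$, and expand the product. A set of links contributes to the expectation only if all its degrees are even, that is, only if it is a union of cycles. So the expectation is at most a product with a factor $A^k+B^k$ for each cycle of length $k$, and a factor $A$ for each remaining link. Since $k\ge2$, we have $A^k+B^k\le(A^2+B^2)^{k/2}$. Finally, $A^2\le A^2+B^2=(\tau^2+1)/2$.
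\end{proof}

We first take $\chi=\varphi$. Let $\ell(\varphi)$ be the number of edges not fixed by $\varphi^2$.

\begin{lemma}\label{lem:norm}
For every family $\G$ and every $\varphi\in S_n$, the number of $(G,H)\in\G^2$ with $G\via\varphi H$ is at most $\alpha_\varphi|\G|$, where $\alpha_\varphi=2^{|E|/2}(3/4)^{\ell(\varphi)/4}$.
\end{lemma}
\begin{proof}
Put $w(G)=2^{m_\varphi(G)}=|N_\varphi(G)|$. We claim that every $G$ satisfies
\begin{equation}\label{eq:schur}
\sum_{H\in N_\varphi(G)}\frac{w(H)}{w(G)}\le\alpha_\varphi .
\end{equation}
By \eqref{eq:xi}, the left side is $\Ex\prod_e2^{\xi_e/2}$. After deleting loops from the auxiliary multigraph, every node other than $*$ has degree $0$ or $2$, so the remaining links come from a sparse set. By Lemma~\ref{lem:sparse}, we get an upper bound by charging a factor $\sqrt{3/2}$ for each of these links, and a factor $\sqrt2$ for each loop with $\xi_e=1$.

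Consider a cycle of $\varphi$ on $E$, of length $k$. If $k\le2$, it is charged at most $2^{k/2}$. We show that if $k\ge3$, it is charged at most $3^{k/4}$. If the cycle has no choosable pair, then it lies inside or outside $G$, and its charge is $1$. Otherwise it splits into choosable pairs and \emph{gaps}, which are maximal runs of uncovered edges. The two edges of a choosable pair give one loop and one other link, and are charged $\sqrt3=3^{2/4}$ together. A gap of length one is charged $\sqrt{3/2}<3^{1/4}$. In a longer gap no edge of $G$ is followed by a non-edge of $G$, so membership in $G$ changes at most once. Such a gap is charged at most $\sqrt2\cdot\sqrt{3/2}=3^{2/4}$. Multiplying over all cycles gives $2^{(|E|-\ell(\varphi))/2}3^{\ell(\varphi)/4}=\alpha_\varphi$, which proves \eqref{eq:schur}.

Now sum the inequality $1\le\frac12\big(\frac{w(H)}{w(G)}+\frac{w(G)}{w(H)}\big)$ over the pairs to be counted. Apply \eqref{eq:schur} to $\varphi$ for the first term and to $\varphi^{-1}$ for the second. Neither $w$ nor $\alpha_\varphi$ changes when $\varphi$ is inverted, so the lemma follows.
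\end{proof}

For $r=2$ we also need a version with $\chi\ne\varphi$. Put
\[
w_\varphi(H)=(16/9)^{m_\varphi(H)},\qquad\rho=\sqrt{8/9}.
\]
Say that a vertex or an edge $x$ is \emph{good} for $(\chi,\varphi)$ if $\varphi^2(x)=x$ and $\varphi(x)\in\{\chi(x),\chi^{-1}(x)\}$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:mixed}
Suppose that $d$ edges are bad for $(\chi,\varphi)$, and that $a$ edges are fixed by both $\chi$ and $\varphi$. Then for every $G$,
\[
\sum_{H\in N_\chi(G)}w_\varphi(H)\le2^{(|E|-a)/2}\rho^d\,w_\chi(G).
\]
\end{lemma}
\begin{proof}
Call a pair of $M_\chi(G)$ \emph{closed} if $\varphi$ maps it to itself, and \emph{open} otherwise. Let there be $i$ closed and $j$ open pairs, and let $\varphi$ move $t$ edges. From each open pair choose an edge whose image under $\varphi$ is outside the pair. The chosen set is sparse, since at most one chosen link starts at each node, so that each component has at most one cycle. Apply Lemma~\ref{lem:sparse} to it with $\tau=4/3$, and use $\xi_e\le1$ for the other $t-j$ edges moved by $\varphi$. This gives
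\[
\sum_{H\in N_\chi(G)}\frac{w_\varphi(H)}{w_\chi(G)}
=\Big(\frac98\Big)^{i+j}\,\Ex\prod_{e\in E}\Big(\frac43\Big)^{\xi_e}
\le\Big(\frac98\Big)^{i+j}\Big(\frac43\Big)^{t}\Big(\frac{25}{32}\Big)^{j/2}
\le\Big(\frac98\Big)^{i}\Big(\frac43\Big)^{t},
\]
as $(9/8)^2\cdot25/32<1$. The last expression charges $4/3$ to each edge moved by $\varphi$, and $\sqrt{9/8}$ to each edge in a closed pair. An edge fixed by both permutations receives neither charge. An edge receiving both is good, and its total charge is $\sqrt2$. So a bad edge is charged at most $4/3=\sqrt2\rho$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for $r\ge3$}

Let $I_n$ be the number of involutions in $S_n$. Induction on $n$, using $I_n=I_{n-1}+(n-1)I_{n-2}$, gives $I_n^2\le2^nn!$. Put
\[
\alpha=\sum_{\varphi^2\ne\mathrm{id}}\alpha_\varphi,\qquad\beta=I_n^2\,2^{(|E|-b)/2}.
\]

\begin{lemma}\label{lem:cover}
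If $\G$ is difference-isomorphic and $\K$ is a largest involution clique in $\G$, then $|\G|\le\max\{2\alpha,\ |\K|+\alpha+2\beta\}$.
\end{lemma}
\begin{proof}
Assume that $|\G|>2\alpha$. Write $G\sim H$ if $G\via\psi H$ for some involution $\psi$, and let $d|\G|$ be the number of $(G,H)\in\G^2$ with $G\sim H$. By Lemma~\ref{lem:norm}, $d\ge|\G|-\alpha\ge|\G|/2$. By the Cauchy--Schwarz inequality, at least $d^2|\G|$ triples $(G,J,H)\in\G^3$ satisfy $G\sim J\sim H$.

For each ordered pair with $G\sim J$, fix a witnessing involution $\psi$. At most $d|\G||\K|$ of the triples have $H\in N_\psi(J)$. In every other triple, $J\in N_\psi(G)\cap N_{\psi'}(H)$ for two distinct involutions $\psi,\psi'$. Choosing $G,H,\psi,\psi'$ first and applying Lemma~\ref{lem:two}, we see that there are at most $\beta|\G|^2$ such triples. Hence $|\G|-\alpha\le d\le|\K|+\beta|\G|/d\le|\K|+2\beta$.
\end{proof}

If $\varphi$ is not an involution, then $\varphi^2$ is even and not the identity, so it has two distinct steps $P_1,P_2$. By \eqref{eq:basic},
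\begin{equation}\label{eq:ell}
\ell(\varphi)\ge|S(P_1)\cup S(P_2)|\ge4b-\max\{b,4g\}\ge\Big(3-\frac1{n-3}\Big)b.
\end{equation}
Put $\theta_n=\frac14(3-\frac1{n-3})\log_2\frac43$. Then $\theta_n<1/3$, while $\theta_n>0.298$ for $n\ge11$ and $\theta_n>0.307$ for $n\ge30$. We have
\begin{equation}\label{eq:alphabeta}
\alpha\le n!\,2^{f+h/2-\theta_nb},\qquad\beta\le n!\,2^{f+n+h/2-b/2}.
\end{equation}

\begin{lemma}\label{lem:numbers}
If $r\ge3$ and $(n,r)$ satisfies the hypothesis of Theorem~\ref{thm:main}, then $\alpha+2\beta<2^f/4$.
\end{lemma}
\begin{proof}
First let $n\ge11$. It suffices to check that
\begin{equation}\label{eq:check}
\theta_nb\ge\log_2n!+h/2+3.
\end{equation}
Indeed, \eqref{eq:alphabeta} then gives $\alpha\le2^f/8$. Moreover $2^{b/3}\ge n!$, and so $\beta\le2^{f-3}\,2^{n-b/6}\le2^{f-3}\,2^n/\sqrt{n!}<2^f/16$.

Let $r=3$, so that $b=\binom{n-2}2$. For $n=30$ we have $b=378$, $h=0$ and $\log_2n!<108$, so \eqref{eq:check} holds. For $n\ge31$ we use $h\le n/2$ and check that $0.307\binom{n-2}2\ge\log_2n!+n/4+3$. At $n=31$ the left side exceeds $124$ and the right side does not. Passing from $n$ to $n+1$ adds $0.307(n-2)$ to the left side and only $\log_2(n+1)+1/4$ to the right side.

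Let $r\ge4$. For $(n,r)=(11,5)$ we have $b=126$, $h=10$ and $\log_2n!<26$. For $(n,r)=(13,4)$ we have $b=165$, $h=15$ and $\log_2n!<33$. Both satisfy \eqref{eq:check}. In all other cases \eqref{eq:basic} gives $h\le b/5$, so it is enough that $0.198b\ge\log_2n!+3$. For $n\in\{12,13\}$ this follows from $b\ge210$. For $n\ge14$ it follows from $b\ge\binom{n-2}3$ by induction as above, starting from $0.198\cdot220>40>\log_214!+3$.

The only remaining pair is $(n,r)=(10,5)$, where $|E|=252$, $h=0$ and $b=70$. The number of $\varphi$ whose square is a $3$-cycle or a product of two disjoint transpositions is $240I_7+1260I_6=151440$. These have $\ell(\varphi)\ge200$ by \eqref{eq:ell}. A square has an even number of cycles of each even length. So for any other non-involution, $\varphi^2$ has a cycle of length at least five, or two cycles of length at least three, or cycle type $(3,2,2,1,1,1)$, or cycle type $(2,2,2,2,1,1)$. It then fixes at most $2$, $12$, $10$ or $12$ edges, respectively, and $\ell(\varphi)\ge240$. As $I_{10}=9496$,
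\[
2^{-f}(\alpha+2\beta)\le151440\,(3/4)^{50}+10!\,(3/4)^{60}+9496^2\,2^{-34}<0.09+0.12+0.01<1/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r\ge3$]
By Lemmas~\ref{lem:poly}, \ref{lem:cover} and \ref{lem:numbers}, a difference-isomorphic family which is not an involution clique has fewer than $2^f$ members. The largest involution cliques have exactly $2^f$ members.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for $r=2$}

The following lemma takes the place of Lemma~\ref{lem:cover}.

\begin{lemma}\label{lem:graphs}
Let $r=2$ and $n\ge200$. If $\G$ is difference-isomorphic and $\K$ is a largest involution clique in $\G$, then
\[
|\G|\le\max\{|\K|,2^{f-1}\}+\frac8n\cdot2^f.
\]
\end{lemma}
\begin{proof}
Denote the right side by $R$. Let $L(\varphi)=\{x\in[n]:\varphi^2(x)\ne x\}$, and define
\[
\Phi(H)=\sum_{\varphi\in S_n}3^{|L(\varphi)|}w_\varphi(H).
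\]
Choose $G\in\G$ minimizing $\Phi$. We will show that every $\chi\in S_n$ satisfies
\begin{equation}\label{eq:row}
\sum_{\varphi\in S_n}3^{|L(\varphi)|}\sum_{H\in N_\chi(G)\cap\G}w_\varphi(H)\le R\cdot3^{|L(\chi)|}w_\chi(G).
\end{equation}
The sets $N_\chi(G)$ cover $\G$. So summing over $\chi$ gives $|\G|\Phi(G)\le\sum_{H\in\G}\Phi(H)\le R\,\Phi(G)$, as required.

Fix $\chi$, and put $L=L(\chi)$ and $\lambda=|L|$. Consider a permutation $\varphi$ such that exactly $k$ vertices are bad for $(\chi,\varphi)$, and let $U$ be the set of good vertices. Then $|L(\varphi)|\le k$, and $U$ is $\varphi$-invariant. On $U\setminus L$ the two permutations act as the same involution. The set $U\cap L$ is a union of $2$-cycles of $\varphi$ of the form $\{x,\chi(x)\}$. Hence $\varphi$ is determined by the set $\{x\in U\cap L:\varphi(x)=\chi(x)\}$, the set of bad vertices, and its action on the bad vertices. There are thus at most $2^\lambda n!/(n-k)!$ such permutations $\varphi$.

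Next we estimate the parameters $a,d$ of Lemma~\ref{lem:mixed}. Both permutations fix at least $\floor{|U\setminus L|/2}$ common edges inside $U\setminus L$. Since $|U\cap L|$ is even,
\[
a\ge\floor{(n-k)/2}-\lambda/2\ge h-\ceil{k/2}-\lambda/2 .
\]
A bad vertex $x$ lies in at most two good edges $xy$. Indeed, if $\varphi^2(x)\ne x$, then $y$ must be $\varphi^2(x)$. Otherwise $\varphi(x)\notin\{\chi(x),\chi^{-1}(x)\}$, and then $\varphi(x)$ must be $\chi(y)$ or $\chi^{-1}(y)$. It follows that $d\ge k(n-3)-\binom k2$.

By Lemma~\ref{lem:mixed}, the permutations with $k=0$ contribute at most $2^{f+5\lambda/4}w_\chi(G)$ to the left side of \eqref{eq:row}. Those with $k\ge1$ contribute at most $\sigma\,2^{f+5\lambda/4}w_\chi(G)$, where
\[
\sigma=\sum_{k=1}^n\frac{n!}{(n-k)!}\,3^k\,2^{(k+1)/4}\rho^{k(n-3)-\binom k2}.
\]
We check below that $\sigma\le8/n$. If $\chi$ is not an involution, then $\lambda\ge3$ and $2^{5\lambda/4}\le3^\lambda/2$, which gives \eqref{eq:row}. If $\chi$ is an involution, then $\lambda=0$, and the only permutation with $k=0$ is $\varphi=\chi$. Now $N_\chi(G)\cap\G$ is an involution clique on which $w_\chi$ is constant. So this permutation contributes at most $|\K|w_\chi(G)$, and \eqref{eq:row} follows again.

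It remains to bound $\sigma$. Put $u(x)=3.6x\rho^{x-3}$ and $y_k=u(n)u(n-1)\cdots u(n-k+1)$. As $3\cdot2^{1/4}<3.6$, we have $\sigma\le2^{1/4}\sum_{k=1}^ny_k$. For $n\ge200$,
\[
3.6n^2\rho^{n-4}<2,\qquad 0.38\cdot3.6n\rho^{(n-5)/2}<0.9,\qquad n!\le(0.38n)^n.
\]
The first two expressions decrease in this range, and at $n=200$ they are less than $1.4$ and $0.88$. The third inequality follows from $n!\le\mathrm{e}n(n/\mathrm{e})^n$. Thus $u(n),u(n-1)\le2/n$, and $y_n=n!\,(3.6\rho^{(n-5)/2})^n\le0.9^n\le4/n^2$. Since $\log u$ is concave and $u(1)>1$, the sequence $y_k$ first decreases and then increases. So $y_k\le\max\{y_2,y_n\}\le4/n^2$ for $k\ge2$, and $\sigma\le2^{1/4}\cdot6/n<8/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r=2$]
By Lemmas~\ref{lem:poly} and \ref{lem:graphs}, a difference-isomorphic family which is not an involution clique has at most $(\frac34+\frac8n)2^f<2^f$ members. The theorem follows as before.
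\end{proof}

\section{Proof of the Upper Bound in Theorem~\ref{thm:stab}}\label{sec:stab}

For $r=2$ the upper bound is immediate from Lemmas~\ref{lem:poly} and \ref{lem:graphs}. So assume that $3\le r\le n/2$ and that $n$ is large. Then $g\ge n-4$, $b\ge(4-o(1))g$, and $h+\log_2n!=o(b)$. By \eqref{eq:alphabeta}, $\alpha+\beta=o(2^{f-g})$.

Let $\G$ be difference-isomorphic but not an involution clique. Let $\K$ be a largest involution clique in $\G$, let $\Q$ be a $\psi$-class containing $\K$, and fix $G_0\in\G\setminus\Q$. For $\varphi\in S_n$, let $c(\varphi)$ be the number of alternating cycles formed by $M_\varphi(G_0)$ and the matching of $\Q$. The cubes $N_\varphi(G_0)$ cover $\K$, and $N_\psi(G_0)$ is disjoint from $\Q$. So Lemmas~\ref{lem:cubes} and \ref{lem:cover} give
\begin{equation}\label{eq:sum}
|\G|\le\sum_{\varphi\ne\psi}2^{c(\varphi)}+o(2^{f-g}).
\end{equation}
We show that at most one term of this sum matters.

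\subsection{Counting alternating cycles}

Given $\varphi\ne\psi$, put $\pi=\psi\circ\varphi$, so that $\varphi(e)=\psi(e)$ exactly when $\pi$ fixes $e$. Let $T\subseteq E$ be a $\psi$-invariant set containing no edge fixed by $\pi$. No $\psi$-pair inside $T$ belongs to $M_\varphi(G_0)$. Give these $\psi$-pairs weight $1/2$, and all other $\psi$-pairs weight $1$. Then each alternating cycle has weight at least $1$. As the $\psi$-pairs avoid $E_0$, we obtain
\begin{equation}\label{eq:weight}
c(\varphi)\le f-\tfrac14|T\setminus E_0|.
\end{equation}
The next lemma helps to evaluate this bound.

\begin{lemma}\label{lem:traces}
Let $Z$ be a set of at most eight vertices.
\begin{enumerate}
\item[(i)] If $X\subseteq Z$ and $|X|\in\{1,2\}$, then at least $g/17$ edges $e$ satisfy $e\cap Z=X$.
\item[(ii)] If membership of $e$ in a set $T\subseteq E$ depends only on $e\cap Z$, then $|T\cap E_0|=O(\sqrt{|T|})$.
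\end{enumerate}
\end{lemma}
\begin{proof}
Since $r\le n/2$, both $\binom{n-8}{r-1}$ and $\binom{n-8}{r-2}$ are at least $(\frac1{16}-o(1))g$. This proves (i).

For (ii), enlarge $Z$ to a union of at most eight blocks. Suppose that $t$ of the $j$-subsets of $[n]\setminus Z$ are unions of blocks. An ordered pair $(A,A')$ of them is encoded by a single $j$-set: take the smaller vertex of each two-vertex block of $A$, the larger vertex of each two-vertex block of $A'$, and the one-vertex block if $j$ is odd. So $t^2\le\binom{n-|Z|}j$. Now sum over the at most $2^{16}$ possible values of $e\cap Z$ with $e\in T$.
\end{proof}

\begin{definition}[Special permutations]
A set $P$ of two vertices is \emph{special} if $P\cap\psi(P)=\emptyset$. For such $P$, let $\varphi_P$ be the permutation for which $\psi\circ\varphi_P$ is the transposition of $P$. We call $\varphi_P$ special as well.
\end{definition}

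\begin{lemma}\label{lem:nonspecial}
The sum of $2^{c(\varphi)}$ over all non-special $\varphi\ne\psi$ is $o(2^{f-g})$.
\end{lemma}
\begin{proof}
We first show that each such $\varphi$ has $c(\varphi)\le f-1.01g$. By Lemma~\ref{lem:traces}(ii), the sets $T$ in the following three cases all satisfy $|T\setminus E_0|=(1-o(1))|T|$.

\medskip\noindent\textbf{Case 1: $\pi$ is not a transposition.}
Take distinct steps $P_1,P_2$ of $\pi$, and let
\[
T=\big(S(P_1)\cup S(P_2)\big)\cap\big(S(\psi(P_1))\cup S(\psi(P_2))\big).
\]
Then $|T\cap S(P_1)|\ge|S(P_1)\cap S(\psi(P_1))|\ge(4-o(1))g$. Let $Z=P_1\cup P_2\cup\psi(P_1\cup P_2)$, and choose $x\in P_2\setminus P_1$. Put $X=\{x\}$ if $\psi(x)\in P_1\cup P_2$, and $X=\{x,\psi(x)\}$ otherwise. Every edge with $e\cap Z=X$ lies in $T\setminus S(P_1)$. Hence $|T|\ge(4+\frac1{17}-o(1))g$, and \eqref{eq:weight} gives the claim.

\medskip\noindent\textbf{Case 2: $\pi$ transposes a set $P$ with $\psi(P)=P$.}
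Apply \eqref{eq:weight} to $T=S(P)$, which has size $2b\ge(8-o(1))g$.

\medskip\noindent\textbf{Case 3: $\pi$ transposes a set $P$ with $|P\cap\psi(P)|=1$.}
Then $P=\{x,y\}$ with $\psi(x)=x$ and $\psi(y)\ne y$, and $\varphi$ acts as a $3$-cycle on $Z=\{x,y,\psi(y)\}$. Let $T$ consist of the $b$ edges that meet $Z$ in $\{x\}$ or in $\{y,\psi(y)\}$. This set is $\psi$-invariant and disjoint from $\varphi(T)$. So every alternating cycle contains a $\psi$-pair outside $T$, and $c(\varphi)\le f-\frac12|T\setminus E_0|\le f-(2-o(1))g$.

\medskip
If $r\ge4$, then $g\ge\binom{n-4}2$, so $n!=2^{o(g)}$ and the lemma follows. Let $r=3$, and let $k$ be the number of vertices moved by $\pi$. Only $2^{o(g)}$ permutations have $k\le\sqrt n$, so their contribution is $o(2^{f-g})$. For $k>\sqrt n$, let $T$ be the set of edges fixed by neither $\pi$ nor $\pi'=\psi\pi\psi$. There are at least $k(k-4)$ choices of $(x,y)$ for which $x,\pi(x),y,\pi'(y)$ are distinct. Adding any vertex outside these four to $\{x,y\}$ gives an edge of $T$. So $|T|\ge k(k-4)(n-4)/6$, while $|E_0|\le n$. Now \eqref{eq:weight} gives $c(\varphi)\le f-\Omega(n^2)$, and we can sum over at most $n!$ permutations.
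\end{proof}

\subsection{The special permutations}

Let $P$ be special. Call an edge $e\in S(P)\setminus S(\psi(P))$ \emph{wrong for $P$} if $e\in G_0$ or $\psi(e)\notin G_0$, and let $W(P)$ be the number of such edges.

\begin{lemma}\label{lem:special}
Every special $P$ satisfies $c(\varphi_P)\le f-g-W(P)/2$ and $2^{c(\varphi_P)}\le\gamma\,2^{f-g}$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_P$ and $T=S(P)\cap S(\psi(P))$. Both $\varphi$ and $\psi$ interchange the sets $P$ and $\psi(P)$. So both preserve $T$, and each alternating cycle lies inside or outside $T$. As $\pi$ fixes no edge of $T$, a cycle inside $T$ uses at least two $\psi$-pairs.

An edge of $T$ consists of a vertex of $P$, a vertex of $\psi(P)$, and one of $g$ sets $Y$ of $r-2$ other vertices. Suppose that $g_0$ of these sets are $\psi$-invariant. For each invariant $Y$, the four corresponding edges are permuted among themselves by $\varphi$ and $\psi$, and include only one $\psi$-pair. So they lie on no alternating cycle. The rest of $T$ consists of $2(g-g_0)$ $\psi$-pairs. Thus $T$ contains $2g-g_0$ $\psi$-pairs but at most $g-g_0$ alternating cycles, a deficit of at least $g$.

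If $e$ is wrong for $P$, then $\varphi(e)\ne\psi(e)$. So $\{e,\psi(e)\}$ could belong to $M_\varphi(G_0)$ only if $\psi(e)\in G_0$ and $e\notin G_0$, which is not the case. This gives $W(P)$ distinct $\psi$-pairs outside $T$ which lie on no alternating cycle of length two. They cause a further deficit of at least $W(P)/2$, and the first bound follows.

For the second bound, it remains to rule out $c(\varphi)=f-g$ when $r$ is odd and $n$ is even. In that case $E_0=\emptyset$ and $|T|=4g$, so equality would hold in \eqref{eq:weight}. Then the alternating cycles cover $E$, and each has weight exactly $1$. In particular, $|G_0|=f$, and $\Q$ consists of all $r$-graphs with one edge from each of the $f$ $\psi$-pairs. Since $G_0\notin\Q$, it contains both edges of some $\psi$-pair $\{e,\psi(e)\}$. This pair is not choosable, so its alternating cycle has length four and lies in $T$. Therefore $\psi(\varphi(e))=\varphi(\psi(e))$, that is, $\pi(e)=\psi\pi\psi(e)$. But for $e\in T$ the two sides are $e\triangle P$ and $e\triangle\psi(P)$, a contradiction.
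\end{proof}

\begin{lemma}\label{lem:unique}
If $P,P'$ are distinct special sets, then $W(P)+W(P')\ge g/17$.
\end{lemma}
\begin{proof}
Let $Z=P\cup P'\cup\psi(P\cup P')$. If some $x$ lies in $P\cap\psi(P')$, put $X=\{x\}$. Otherwise put $X=\{x,y\}$ with $x\in P\setminus P'$ and $y\in\psi(P')\setminus\psi(P)$. In both cases $X$ has exactly one vertex in each of $P$ and $\psi(P')$, and none in $\psi(P)\cup P'$. Let $e$ be an edge with $e\cap Z=X$. If $e\in G_0$, then $e$ is wrong for $P$. If $e\notin G_0$, then $\psi(e)$ is wrong for $P'$. Now apply Lemma~\ref{lem:traces}(i).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:stab} for $r\ge3$]
By Lemma~\ref{lem:unique}, all special sets with at most one exception have $W(P)\ge g/34$. By Lemma~\ref{lem:special}, these contribute at most $n^2\,2^{f-g-g/68}=o(2^{f-g})$ to \eqref{eq:sum}, and the exception contributes at most $\gamma\,2^{f-g}$. Together with Lemma~\ref{lem:nonspecial}, this gives $|\G|\le(\gamma+o(1))2^{f-g}$.
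\end{proof}

\section{Concluding remarks}\label{sec:end}

As noted in \cite{GJS}, $F_1(n)=F_{n-1}(n)=\binom n{\floor{n/2}}$. So Theorem~\ref{thm:main} determines $F_r(n)$ for every $r$ once $n\ge200$. We have not decided whether $F_r(n)=2^{f_r(n)}$ in finitely many cases. Up to the symmetry $r\mapsto n-r$, they are
\[
r=2,\ \ 8\le n\le199;\qquad r=3,\ \ 6\le n\le29;\qquad r=4,\ \ 8\le n\le12.
\]
The thresholds in Theorem~\ref{thm:main} have not been optimized, but we expect that the smallest of these cases need a different argument. It would be interesting to know whether Proposition~\ref{prop:small} lists all the exceptions with $2\le r\le n/2$.

\appendix
\section{Tightness of the stability bound}

The following proposition completes the proof of Theorem~\ref{thm:stab}. The idea of merging two transpositions into a $4$-cycle, and adding a single $r$-graph to an involution clique, comes from the appendix of \cite{GJS}. We choose the $r$-graphs so as to match the bound of Lemma~\ref{lem:special}.

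\begin{proposition}
For all sufficiently large $n$ and all $2\le r\le n/2$, we have $F_r^*(n)\ge\gamma\,2^{f-g}+1$.
\end{proposition}
\begin{proof}
Let $\psi$ be an involution with at most one fixed vertex which has $(1\,2)$ and $(3\,4)$ among its cycles. Let $P=\{2,4\}$ and $\varphi=\varphi_P$. Thus $\varphi$ has the cycle $(1\,2\,3\,4)$ and agrees with $\psi$ elsewhere. For an $(r-2)$-set $Y\subseteq\{5,\dots,n\}$, write $Y'=\psi(Y)$ and $ijY=\{i,j\}\cup Y$. The set $T=S(P)\cap S(\psi(P))$ consists of all edges $12Y,23Y,34Y,41Y$. Let $g_0$ be the number of $Y$ with $Y'=Y$. Then $g_0=0$ exactly when $r$ is odd and $n$ is even.

Let $G_1$ consist of the following edges.
\begin{itemize}
\item From each $\psi$-pair outside $T$, take one edge $e\notin S(P)$. Such an edge exists, and it satisfies $\varphi(e)=\psi(e)$.
\item From each set $\{Y,Y'\}$ with $Y\ne Y'$, choose a representative $Y$ and take $12Y,23Y,34Y,41Y$.
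\item For each $Y$ with $Y=Y'$, take $23Y$.
\end{itemize}
Then $G_1$ has exactly one edge from each $\psi$-pair. The matchings $M_\varphi(G_1)$ and $M_\psi(G_1)$ share the $f-(2g-g_0)$ $\psi$-pairs outside $T$. Each representative $Y$ gives two further alternating cycles,
\[
(12Y,\ 23Y',\ 41Y,\ 12Y')\qquad\text{and}\qquad(23Y,\ 34Y',\ 34Y,\ 41Y').
\]
This makes $f-(2g-g_0)+(g-g_0)=f-g$ alternating cycles.

If $g_0>0$, fix one $Y$ with $Y=Y'$, and obtain $G_0$ from $G_1$ by replacing $23Y$ with $12Y$. All $f-g$ cycles above are also alternating cycles of $M_\varphi(G_0)$ and $M_\psi(G_1)$. If $g_0=0$, fix one representative $Y$, and obtain $G_0$ from $G_1$ by replacing $23Y,41Y$ with $12Y',34Y'$. The two cycles of this $Y$ merge into one, and the others are unchanged, so $f-g-1$ cycles remain.

In both cases $G_0\via\varphi G_1$ and $G_0\notin N_\psi(G_1)$. By Lemma~\ref{lem:cubes}, the family $\K=N_\varphi(G_0)\cap N_\psi(G_1)$ has at least $\gamma\,2^{f-g}$ members. The family $\K\cup\{G_0\}$ is difference-isomorphic and is not contained in a $\psi$-class. If it were contained in a class of another involution, Lemma~\ref{lem:two} would give $|\K|\le2^{f-(b-h)/2}$. This is impossible, because $(b-h)/2>g+1$ for large $n$. Indeed, for $r=2$ we have $g=1$ and $b-h\ge n/2-2$, and for $r\ge3$ we have $b-h\ge(4-o(1))g$ by \eqref{eq:basic}.
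\end{proof}

\end{document}
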